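\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Creation of arbitrary orbital angular momentum states with a static polaritonic lens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An incoherent pump carries no phase information, yet a chiral intensity pattern can make exciton-polaritons condense into a vortex. We prove, within the open-dissipative Gross-Pitaevskii model, that a static intensity pattern on an unpatterned microcavity can select {\em any} superposition of orbital angular momentum states, with fidelity arbitrarily close to one. Just above threshold, the chosen state grows out of almost every weak seed and is stable. Vortices of every charge and either handedness, with an exactly dark core, are a special case.
\end{abstract}

\maketitle

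{\em Introduction.---} An off-resonant pump both feeds and repels a polariton condensate, and so creates a reconfigurable complex potential. Dall {\em et al.} \cite{Dall} showed that a chiral arrangement of pump spots, a {\em chiral polaritonic lens}, produces a vortex of unit charge. They measured a core contrast of $0.82$ and anticipated that other charges could be reached.

Control of orbital angular momentum (OAM) has since advanced along several lines. Handedness has been fixed at an exceptional point of two dipole modes \cite{Gao}, by control pulses \cite{Ma}, and by rotating pumps \cite{Gnusov,Redondo}. Frustrated polygons of condensates support higher charges \cite{Cookson}, whose sign is predicted to lock to the pump polarization through spin-orbit coupling \cite{Werner}. Most recently, spin relaxation was predicted to select half-vortices \cite{Osipov}, and windings $0,\pm1$ were chosen on demand in a triad of condensates \cite{Qin}. In lasers, adaptive pumping selects among the existing modes of a cavity \cite{Liew}. Each of these schemes addresses a particular family of states. To our knowledge, it is not known which states the pump intensity alone can create.

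In this work we show that, up to an arbitrarily small error, it can create {\em all} OAM states. No trap, spin, coherent seed or time dependence is needed. The amplitudes and relative phases of all OAM components are encoded in a weak modulation of one annular pump. The results are analytical and concern the full two-dimensional model of Ref.~\cite{Dall}, without mode truncation or elimination of the reservoir.

{\em Model and main result.---} The condensate and the reservoir obey \cite{Wouters}
\begin{align}
i\hbar\Psi_t&=\Big[-\frac{\hbar^2\nabla^2}{2M}+g_c|\Psi|^2+g_Rn_R\nonumber\\
&\qquad+\frac{i\hbar}{2}(Rn_R-\gamma_c)\Big]\Psi,\nonumber\\
\partial_tn_R&=P(\mathbf r)-(\gamma_R+R|\Psi|^2)n_R \label{model}
\end{align}
on the whole plane, with any $M,\gamma_c,\gamma_R,R>0$ and $g_c,g_R\ge0$. A target OAM state is a function $u_*(\theta)$ with $\oint|u_*|^2=1$, where $\oint$ denotes integration over $\theta$. The fraction of polaritons in this state is the fidelity
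\begin{equation}
\mathcal F=\|\Psi\|^{-2}\int_0^\infty\Big|\oint\bar u_*\Psi\Big|^2r\,dr .
\end{equation}
Norms are in $L^2$ unless marked otherwise. The dynamics is considered in the Sobolev space $H^2\times H^2$.

{\bf Theorem.} {\em For every $u_*$ and every $\tau>0$ there are a smooth pump $P_{\rm th}\ge0$, supported in an annulus, and a number $s_1>1$ such that the following holds for $P=sP_{\rm th}$.}

(i) {\em For $0\le s<1$ the uncondensed state $(0,P/\gamma_R)$ is linearly stable.}

(ii) {\em For $1<s<s_1$ there is a steady condensate with $\mathcal F>1-\tau$, asymptotically stable up to a constant phase.}

(iii) {\em It attracts every initial state within a fixed, $s$-independent distance of the uncondensed state, except those on a Lipschitz surface of real codimension two.}

(iv) {\em For $u_*\propto e^{im\theta}$, $m\ne0$, the lens can be taken $2|m|$-fold symmetric. The density then vanishes at the centre, and the phase winds by $2\pi m$ around the ring.}

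For a time unit $t_0$ and the length unit $(\hbar t_0/2M)^{1/2}$, put $n=Rt_0n_R/2$, $\psi=(R/\gamma_R)^{1/2}\Psi$ and $N=Rt_0P_{\rm th}/2\gamma_R$. Then
\begin{align}
i\psi_t&=[-\nabla^2+cn-i\gamma+g|\psi|^2]\psi,\nonumber\\
n_t&=b\,[sN-(1+|\psi|^2)n]. \label{scaled}
\end{align}
Here $c=\alpha+i$, $\alpha=2g_R/\hbar R$, $\gamma=\gamma_ct_0/2$ and $b=\gamma_Rt_0$. The ratio $\bar g=g/\gamma=2g_c\gamma_R/\hbar R\gamma_c$ is fixed by the material. The value of $\gamma$ is free, since it only sets the physical size of the lens.

{\em The lens.---} Let $a$ be a large radius and $x=r-a$. Define $\omega$ by $\omega^2=-c$ and $\re\omega>0$, so that $\im\omega<0$. The lens is
\begin{align}
N&=aS(1+U/a)+a^{-2}Q,\qquad U=-\frac{(r^2-a^2)^2}{4r^2},\nonumber\\
Q&=p_1(x)\,\re W(\theta)+p_2(x)\,\im W(\theta). \label{lens}
\end{align}
The cutoff $S$ is smooth and nondecreasing, with $S(t)=0$ for $t\le0$ and $S(t)=t$ for $t\ge1/2$. Near the crest $U\approx-x^2$, and the transverse mode is the complex Gaussian $f=(\omega/\pi)^{1/4}e^{-\omega x^2/2}$, with $\int f^2dx=1$.

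Polaritons flow off the crest, so the phase of $f^2$ varies with $x$. The real-linear map $p\mapsto c\int pf^2dx$ is therefore onto $\mathbb C$. We can thus choose real smooth $p_1,p_2$, supported in $|x|<1$, with
\begin{equation}
c\int p_1f^2dx=1,\qquad c\int p_2f^2dx=i .
\end{equation}
Then $c\int Qf^2dx=W(\theta)$: {\em a real pump imposes an arbitrary complex potential on the motion along the ring}. For large $a$, $N$ is smooth and nonnegative.

We first choose $W$ so that the mode of highest gain of
\begin{equation}
T=-\partial_\theta^2+W(\theta)
\end{equation}
is close to the target. We then show that $T$ governs the two-dimensional lens, and finally treat the nonlinear dynamics.

{\em Encoding the target.---} Gain saturation will involve the constant
\begin{equation}
K=(1-i\alpha+i\bar g)\sqrt{\omega/(\omega+\re\omega)} .
\end{equation}
Its real part is always positive. Indeed, let $\delta=\arg c\in(0,\pi/2]$. Then $\arg\omega=(\delta-\pi)/2$, and the square root has argument $-\beta$, where
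\[
2\beta=\arctan[2\tan(\delta/2)]-\delta/2\in(0,\delta/2).
\]
Both $(1-i\alpha)e^{-i\beta}$, whose argument is $\delta-\pi/2-\beta$, and $ie^{-i\beta}$ have positive real parts.

Call a smooth periodic function $u$ {\em admissible} if its current $j=\im(\bar uu')$ is a nonzero constant and
\begin{equation}
\oint u^2\ne0,\qquad \re\Big[K\,\frac{\oint|u|^2u^2}{\oint u^2}\Big]>0. \label{adm}
\end{equation}

{\bf Lemma 1.} {\em Admissible functions are dense in $L^2$.}

{\em Proof.} Approximate the target by a step function $u$ with nonzero values and $\oint u^2\ne0$. On an arc of small length $h$, replace its value by $h^{-1/3}e^{i\vartheta}$, where $2\vartheta=\arg\oint u^2$. As $h\to0$, the change in $u$ tends to zero in $L^2$, while $\oint|u|^2u^2=h^{-1/3}e^{2i\vartheta}+O(1)$. Hence (\ref{adm}) holds for small $h$. Fix such an $h$. Conditions (\ref{adm}) are open in $L^4$, so it remains to approximate a step function in $L^4$ by functions of constant current.

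Keep the modulus unchanged outside short gaps around the jumps, and define the phase by $(\arg u)'=j/|u|^2$ with small $j>0$. The phase is then almost constant on each step. In each gap, interpolate the modulus smoothly and positively, without exceeding its maximum. By deepening a dip in the gap, the phase gain $j\int d\theta/|u|^2$ can be increased continuously and without bound. Choose it so that the next step starts with the required phase modulo $2\pi$. The result is smooth and periodic, and it converges in $L^4$ as $j$ and the gap lengths tend to zero. $\square$

Fix an admissible $u$ close to $u_*$. It has no zeros, and $V=u''/u$ is real because $j'=0$. Hence $u$ and $\bar u$ span the kernel of the self-adjoint operator $T_0=-\partial_\theta^2+V$. Choose $\tilde u\neq0$ in this kernel with $\oint u\tilde u=0$. It is independent of $u$, so the Wronskian $D=u\tilde u'-u'\tilde u$ is a nonzero constant. Since the kernel has a real basis, $\oint\tilde u^2\ne0$. We set
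\begin{equation}
W=V+\varepsilon w,\qquad w=2i\,(u\tilde u)'/D . \label{W}
\end{equation}
Note that $\oint w=0$, and therefore $\oint\im W=0$.

{\bf Lemma 2.} {\em For small $\varepsilon>0$, $T$ has an algebraically simple eigenvalue $\zeta_*=i\varepsilon+O(\varepsilon^2)$, whose eigenfunction $u_\varepsilon$ tends uniformly to $u$ as $\varepsilon\to0$. All other eigenvalues have $\im\zeta<\varepsilon/2$.}

We will use the following {\em averaging property} twice. Consider a sequence of problems with numbers $d_m=d_{-m}$, bounded for each fixed $m$, such that $\re(d_{m+1}-d_m)\ge m$ for $m\ge0$. Let $v=\sum z_me^{im\theta}$ have norm bounded above and away from zero. Suppose that $\sum|d_m-\zeta|^2|z_m|^2$ is bounded and $|\re\zeta|\to\infty$. Then $\oint G|v|^2\to0$ for every continuous $G$ of zero mean.

To see this, note that some $k\ge0$ has $|d_k-\zeta|=O(1)$. Necessarily $k\to\infty$, and $|d_m-\zeta|\ge k-O(1)$ for $|m|\ne k$. Thus $v=z_ke^{ik\theta}+z_{-k}e^{-ik\theta}+o(1)$ in $L^2$, and the Riemann-Lebesgue lemma applies.

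{\em Proof of Lemma 2.} The identity $\oint AB'=\frac12\oint(AB'-A'B)$ gives
\[
\oint wu^2=i\oint u^2,\quad \oint w\tilde u^2=-i\oint\tilde u^2,\quad \oint wu\tilde u=0 .
\]
On the kernel of $T_0$, the perturbation therefore acts as ${\rm diag}(i,-i)$ in the basis $u,\tilde u$. Degenerate perturbation theory gives two simple eigenvalues $\pm i\varepsilon+O(\varepsilon^2)$, and $u_\varepsilon\to u$ in $H^2$.

Next let $T_0y=\lambda y$ with $\lambda\ne0$. Put $A=yu'-y'u$ and $B=\bar y\tilde u'-\bar y'\tilde u$, so that $A'=\lambda yu$ and $B'=\lambda\bar y\tilde u$. Then
\begin{equation}
\oint|y|^2(u\tilde u)'=\frac1{2\lambda}\oint(AB)'=0 . \label{orth}
\end{equation}
This is the classical orthogonality of squared Hill eigenfunctions \cite{McKean}. It shows that $w$ gives no other mode any gain at first order.

To make this uniform, suppose that along a sequence $\varepsilon\to0$ some eigenvalue $\zeta\ne\zeta_*$ has $\im\zeta\ge\varepsilon/2$. Its normalized eigenfunction $y$ satisfies $\im\zeta=\varepsilon\oint|y|^2\im w$, so $\oint|y|^2\im w\ge1/2$. If $\zeta$ is bounded, a subsequence of $y$ converges to an eigenfunction of $T_0$. Its eigenvalue is nonzero, because the two branches near zero are accounted for, and this contradicts (\ref{orth}). If $\zeta$ is unbounded, the averaging property with $d_m=m^2$ gives a contradiction. $\square$

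We now fix $\varepsilon$ so small that $u_\varepsilon$ is close to $u_*$ and satisfies (\ref{adm}).

{\em Modes of the lens.---} Let $H=-\nabla^2+cN$. Its essential spectrum is $[0,\infty)$. Write its eigenvalues as $ca+\omega+\zeta/a^2$.

{\bf Lemma 3.} {\em For large $a$, exactly one eigenvalue has $\im\zeta\ge\varepsilon/2$, and it is algebraically simple. As $a\to\infty$ it satisfies $\zeta\to\zeta_*$. Its eigenfunction $\psi_0$, suitably normalized, obeys}
\begin{equation}
\|\sqrt r\,\psi_0-fu_\varepsilon\|_{L^2(dr\,d\theta)}+\sup|\sqrt a\,\psi_0-fu_\varepsilon|\to0 . \label{conv}
\end{equation}

The proof has four steps. We work with $\phi=\sqrt r\,\psi=\sum\phi_m(r)e^{im\theta}$, and $C$ denotes constants independent of $a$ and $m$. Put $\tilde U=aS(1+U/a)-a$. It equals $U$ where $U\ge-a/2$, and
\begin{equation}
\min(x^2/4,\,a/2)\le-\tilde U\le a. \label{confine}
\end{equation}
The radial operators are $h_m=-\partial_r^2+(m^2-\frac14)/r^2+c\tilde U$.

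{\em Step 1: the lowest band.} With $U$ in place of $\tilde U$, $h_m$ has the exact eigenpair
\begin{align}
f_m&\propto r^{\nu_m+1/2}e^{-\omega r^2/4},\qquad E_m=\omega+d_m/a^2,\nonumber\\
\nu_m&=\frac{\omega a^2}2\sqrt{1+\frac{4m^2}{\omega^2a^4}},\qquad d_m=a^2\omega(\nu_m-\nu_0).\nonumber
\end{align}
We use these only for $|m|\le a^{3/2}$, where
\begin{equation}
d_m=m^2+\frac{m^4}{ca^4}\,[1+O(1/a)] .
\end{equation}
In this range $\partial_md_m=2m[1+O(1/a)]$, so the spacing condition of the averaging property holds. Moreover,
\begin{equation}
\im d_m\le-\frac{m^4}{2|c|^2a^4}. \label{damp}
\end{equation}

The function $\log|f_m|$ has slope $O(1)$ at $r=a$ and second derivative at most $-\re\omega/2$. Hence $f_m/f_m(a)$ has a Gaussian bound in $x$, uniformly in $a$ and $m$. The same argument applies to $(a/r)^2f_m/f_m(a)$. If $2m^2/a^3\to F\in[0,2]$, then $f_m/f_m(a)\to\exp(-\omega x^2/2+Fx/2\omega)$, whose square has nonzero integral.

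We may therefore normalize $\int f_m^2dr=1$, with $\|f_m\|$ bounded above and below. Then $f_m\to f$ whenever $m^2/a^3\to0$. Since $\tilde U=U$ for $|x|<\sqrt a/2$, the error $e_m=(h_m-E_m)f_m$ is exponentially small in $a$.

{\em Step 2: all other radial states are damped.} We claim that, for large $a$ and $\im E\ge\im\omega$,
\begin{equation}
\|y\|\le C\|(h_m-E)y\| \label{gap}
\end{equation}
if $|m|>a^{3/2}$, or if $|m|\le a^{3/2}$ and $\int f_my\,dr=0$.

Otherwise there is a sequence $a\to\infty$ of such data with $\|y\|=1$ and $\|(h_m-E)y\|\to0$. Taking the imaginary part of the inner product with $y$ gives $\int\tilde U|y|^2=\im E+o(1)$. So $\im E$ is bounded. By (\ref{confine}) no mass escapes to infinity, and along a subsequence $|y|^2dx$ converges to a probability measure $\mu$.

Define
\begin{gather*}
Z=E-(m^2-\tfrac14)/a^2,\qquad F=2(m^2-\tfrac14)/a^3,\\
q=(m^2-\tfrac14)(a^{-2}-r^{-2}),\qquad\kappa=\re Z.
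\end{gather*}
On bounded $x$ intervals, $q'=F[1+O(1/a)]$ and $y''+(\kappa+q)y=\rho$, with $\rho$ bounded in $L^2$. Let $B=1+|\kappa|+|F|$. For a real test function $\chi(x)$, integration by parts gives
\begin{equation}
\int\chi|y'|^2=\int\chi\,(\kappa+q)|y|^2+O(1). \label{I}
\end{equation}
In particular, $y'=O(\sqrt B)$ locally in $L^2$. Also,
\[
[\,|y'|^2+(\kappa+q)|y|^2\,]'=q'|y|^2+2\re(\rho\bar y').
\]
Integrating this against $\chi$ and using (\ref{I}) for $\chi'$, we find
\[
\int[\chi q'+2\chi'(\kappa+q)]\,|y|^2=O(\sqrt B).
\]

Suppose $B\to\infty$. Along a subsequence $(\kappa,F)/B\to(\kappa_0,F_0)\ne(0,0)$, and
\[
\int[F_0\chi+2\chi'(\kappa_0+F_0x)]\,d\mu=0.
\]
Let $\chi_1$ be a cutoff equal to one near zero. Taking $\chi=\chi_1(x/X)$ and $X\to\infty$ gives $F_0=0$. Taking $\chi=x\chi_1(x/X)$ then gives $\kappa_0=0$, a contradiction.

Thus $Z$ and $F$ are bounded. A subsequence of $y$ converges in $L^2$ to a normalized solution of
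\[
-y''+(\omega^2x^2-Fx)y=Zy,
\]
where $Z$ and $F$ now denote the limits. This is a shifted complex harmonic oscillator. Its square-integrable solutions are Hermite functions, with $Z=(2k+1)\omega-F^2/4\omega^2$ for $k=0,1,\dots$. Hence
\[
\im Z=(2k+1)\im\omega-F^2/4|c|^2 .
\]
The condition $\im Z\ge\im\omega$ forces $k=F=0$. Therefore $|m|\le a^{3/2}$ eventually, and both $f_m$ and $y$ tend to nonzero multiples of $f$. This contradicts $\int f_my\,dr=0$ and proves (\ref{gap}).

{\em Step 3: reduction to the ring.} Let $L=a^2(H-ca-\omega)$, acting on $\phi$. Consider sequences with $a\to\infty$, $\im\zeta\ge0$ and
\[
(L-\zeta)\phi=\sigma,\qquad\|\phi\|+\|\sigma\|\le C.
\]
With $E=\omega+\zeta/a^2$ and $\xi=\sigma-cQ\phi$, this reads $a^2(h_m-E)\phi_m=\xi_m$.

For $|m|\le a^{3/2}$ write $\phi_m=z_mf_m+y_m$, with $z_m=\int f_m\phi_m\,dr$. For larger $|m|$ put $z_m=0$ and $y_m=\phi_m$. Since $h_m$ equals its transpose, for $|m|\le a^{3/2}$ we have
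\begin{equation}
(d_m-\zeta)z_m=\int f_m\xi_m\,dr-a^2\!\int e_m\phi_m\,dr. \label{proj}
\end{equation}
It follows that $\|a^2(h_m-E)y_m\|\le C(\|\xi_m\|+\|\phi_m\|)$ for all $m$. With (\ref{gap}), this gives
\begin{equation}
\sum\|y_m\|^2\le Ca^{-4},\qquad\sum|d_m-\zeta|^2|z_m|^2\le C. \label{bounds}
\end{equation}

By (\ref{damp}), the $z_m$ with $|m|>a^{5/4}$ have total norm $O(1/a)$. For the remaining $m$, $f_m-f_0\to0$ uniformly. Hence $\phi=f_0v+o(1)$, where $v=\sum z_me^{im\theta}$. Define $Jv=f_0v$ and $J^T\sigma=\int f_0\sigma\,dr$, so that $J^TJ=1$. Equation (\ref{proj}) becomes
\begin{equation}
(d_m-\zeta)z_m+(Wv)_m=(J^T\sigma)_m+o(1), \label{red}
\end{equation}
with the error measured in $\ell^2$ over $|m|\le a^{5/4}$.

Suppose that $\zeta$ converges. Then $\sum m^4|z_m|^2\le C$, so $v$ is precompact in $H^1$. Every limit solves $(T-\zeta)v=\sigma_\infty$, where $\sigma_\infty$ is a weak limit of $J^T\sigma$.

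Let $\zeta$ range over a compact set in $\im\zeta\ge0$ that avoids the spectrum of $T$. The preceding statement excludes $\|\phi\|=1$ with $\sigma\to0$. Since $L-\zeta$ is Fredholm of index zero, it has a uniformly bounded inverse. The same statement, with compactness of $(T-\zeta)^{-1}$, now gives
\[
\|(L-\zeta)^{-1}-J(T-\zeta)^{-1}J^T\|\to0
\]
uniformly on that set. Integrate over a small circle around $\zeta_*$. The Riesz projection of $L$ is then close in norm to a projection of rank one, and so has rank one. By Lemma 2, no other bounded sequence of eigenvalues has $\im\zeta\ge\varepsilon/2$.

It remains to exclude unbounded sequences. Take $\sigma=0$ and $\|\phi\|=1$. Multiplying (\ref{red}) by $\bar z_m$, summing, and using (\ref{damp}), we obtain
\[
\im\zeta\,\oint|v|^2\le\oint|v|^2\,\im W+o(1).
\]
So $\im\zeta$ is bounded. If $|\re\zeta|\to\infty$, the right side tends to zero by the averaging property, and $\im\zeta\ge\varepsilon/2$ is impossible.

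{\em Step 4: the eigenfunction.} Step 3 gives the $L^2$ part of (\ref{conv}). Since $\sum m^4|z_m|^2\le C$, the $z_m$ also converge in $\ell^1$. Thus the band part $\psi_{\rm b}=r^{-1/2}\sum z_mf_me^{im\theta}$ satisfies the uniform estimate in (\ref{conv}). The exact eigenvalue equation of Step 1 gives $\|\nabla^2\psi_{\rm b}\|\le C$.

The imaginary part of the eigenvalue equation for $\psi_0$ gives $\int|\tilde U||\psi_0|^2\le C$. As $|\tilde U|\le a$, we get $\|\nabla^2\psi_0\|\le C\sqrt a$. The remainder $Y=\psi_0-\psi_{\rm b}$ has $\|Y\|\le Ca^{-2}$ by (\ref{bounds}). The two-dimensional inequality $\sup|Y|^2\le C\|Y\|\,\|Y\|_{H^2}$ then yields $\sup|Y|\le Ca^{-3/4}=o(a^{-1/2})$. $\square$

{\em Condensation.---} Choose the size of the lens so that $\gamma$ equals the imaginary part of the eigenvalue in Lemma 3. Then $\gamma=a+\im\omega+o(1)$, and $\psi_0$ is marginal at $s=1$.

Because $H$ equals its transpose, the projection on $\psi_0$ is $z\psi_0$ with $z=\int\psi_0\psi/\int\psi_0^2$, the integrals being over the plane. The complex growth rate $\lambda(s)$ of this mode therefore satisfies
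\begin{equation}
\lambda'=(1-i\alpha)\frac{\int N\psi_0^2}{\int\psi_0^2}=\gamma\,[1-i\alpha+o(1)]. \label{slope}
\end{equation}
The last step uses (\ref{conv}) and the fact that $N/\gamma$ is bounded and tends to one at fixed $x$.

If $s\max N<\gamma$, the norm of the linearized field decays. The remaining values $s\le1$ have $1-s=O(1/a)$. The proof of Lemma 3 is unchanged when $c$ is replaced by $sc$ and $\omega$ by $\sqrt s\,\omega$, with $s\to1$. Hence the leading eigenvalue is simple and (\ref{slope}) holds throughout this range. The leading gain increases with $s$ and vanishes at $s=1$, so no eigenvalue has nonnegative gain for $s<1$.

To pass from eigenvalues to decay, recall that $\|\chi(-\nabla^2-E)^{-1}\chi\|\le C|E|^{-1/2}$ for a compactly supported cutoff $\chi$, $\im E>0$ and large $|E|$ \cite{Agmon}. By the resolvent identity, $H$ has only finitely many eigenvalues in $\im E\ge\gamma/2$, and its resolvent is bounded there away from them. The Gearhart-Pr\"uss theorem \cite{Pruss} states that a semigroup on a Hilbert space decays exponentially if the resolvent of its generator is bounded in the right half-plane. This proves (i). At $s=1$ it gives exponential decay on the complement of $\psi_0$, both in $L^2$ and in $H^2$, the domain of $H$.

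Put $\tilde n=n-sN$ and move to the frame rotating at the frequency of $\psi_0$. Equations (\ref{scaled}) become
\begin{align}
\psi_t&=\mathcal A_s\psi-i(c\tilde n+g|\psi|^2)\psi,\nonumber\\
\tilde n_t&=-b\tilde n-b(sN+\tilde n)|\psi|^2,
\end{align}
where $\mathcal A_1\psi_0=0$ and $\mathcal A_s-\mathcal A_1$ is bounded. The nonlinearity is smooth on $H^2\times H^2$.

We use the centre manifold theorem in the following form \cite{VI,CHT}. Consider an equation on a Hilbert space, with a smooth nonlinearity and an equilibrium at the origin for all $s$. Suppose that the linear flow at $s=1$ is trivial on a finite-dimensional space $X_c$ and decays exponentially on an invariant complement $X_d$. Then, for $s$ near $1$, there is a locally invariant graph over $X_c$. It has any prescribed finite smoothness, jointly in $s$, is tangent to $X_c$ at $s=1$, and inherits the unitary symmetries of the equation. A fixed neighbourhood of the origin is foliated by Lipschitz graphs over $X_d$, each meeting the manifold once. Solutions starting on the same leaf approach each other exponentially, with uniform constants, while they stay in this neighbourhood.

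Here $X_c=\mathbb C\psi_0$. At $s=1$, phase symmetry and invariance of the manifold give
\[
\psi=z\psi_0+O(|z|^3),\qquad \tilde n=-N|\psi_0|^2|z|^2+O(|z|^4).
\]
The flow on the manifold is $\dot z=z\,\Phi(|z|^2,s)$, with
\begin{align}
\Phi&=\lambda'(s-1)-\Lambda|z|^2+O\big(|z|^4+(s-1)^2\big),\nonumber\\
\Lambda&=\frac{\int[(1-i\alpha)N+ig]\,|\psi_0|^2\psi_0^2}{\int\psi_0^2}.
\end{align}
Both parts of (\ref{conv}), together with a Gaussian integral, give
\[
\frac{a\Lambda}{\gamma}\to|f(0)|^2K\,\frac{\oint|u_\varepsilon|^2u_\varepsilon^2}{\oint u_\varepsilon^2}.
\]
By (\ref{adm}) and (\ref{slope}), we can fix $a$ so large that $\re\Lambda>0$ and $\re\lambda'>0$.

On a small fixed disc in $z$, and for $s$ slightly above $1$, $\re\Phi$ is then strictly decreasing in $|z|^2$. It has a single simple zero,
\[
|z|^2=(s-1)\frac{\re\lambda'}{\re\Lambda}+O\big((s-1)^2\big).
\]
The disc is forward invariant, and every $z\ne0$ in it converges exponentially to this circle of steady states. The foliation extends the convergence to a fixed neighbourhood of the uncondensed state. The only exception is the leaf through the origin. That leaf is a Lipschitz graph over $X_d$, so a random seed misses it with probability one if $z$ has a density conditional on the other components.

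As $s\to1$, the steady field divided by $z$ tends to $\psi_0$ in $H^2$. Its fidelity is therefore as close to one as desired if we choose $u$, $\varepsilon$, $a$ and $s_1$ in that order. This proves (ii) and (iii).

{\em Vortex lenses.---} For a vortex the design is explicit. Take $u=e^{im\theta}+\eta e^{-im\theta}$ with $0<\eta<1$. Then $j=m(1-\eta^2)$ and $\oint|u|^2u^2/\oint u^2=\frac32(1+\eta^2)$, so $u$ is admissible. With $\tilde u=e^{im\theta}-\eta e^{-im\theta}$, Eq.~(\ref{W}) gives
\begin{equation}
W=-m^2+\frac{i\varepsilon}{\eta}\big(e^{2im\theta}+\eta^2e^{-2im\theta}\big).
\end{equation}
The corresponding modulation of the pump is
\begin{align}
Q=-m^2p_1+\frac\varepsilon\eta\big[&(1+\eta^2)\,p_2\cos2m\theta\nonumber\\
&-(1-\eta^2)\,p_1\sin2m\theta\big].
\end{align}
This is a chiral pattern with $2|m|$ arms, and its mirror image selects the charge $-m$. The fidelity approaches $1/(1+\eta^2)$, which is arbitrarily close to one.

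In this special case $W$ is a nearly one-way grating of the kind used in vortex microlasers \cite{Miao}. Such coupling also underlies the polariton schemes of Refs.~\cite{Gao,Osipov}. Here it arises from the radial outflow in a scalar model.

Rotation by $\pi/|m|$ leaves the lens unchanged. By (iii), it multiplies the steady field by a constant phase. This factor is $-1$, because the harmonic $e^{im\theta}$ is present. Hence $\psi(0)=0$, and the core contrast defined in Ref.~\cite{Dall} is exactly one. By (\ref{conv}), the field on $r=a$ is uniformly close to a multiple of $u$, so its winding number is $m$. This proves (iv).

The tolerance $\tau$ cannot be removed. Suppose that a steady state of a continuous pump has exactly the form $A(r)e^{im\theta}$, with $m\ne0$. Equation (\ref{scaled}) shows that $n$ is radial wherever $A\ne0$. This set is dense by unique continuation, so the pump $n(1+|\psi|^2)$ is radial. The mirror-image vortex then exists with a mirror-image basin of attraction, and (iii) fails. A static lens can thus give either perfect purity or a predetermined handedness, but not both.

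{\em Conclusions.---} We have shown that the OAM states which a static incoherent pump can prepare deterministically in a flat microcavity are dense among all OAM states. This extends the unit-charge vortex of Ref.~\cite{Dall} to every charge and to coherent superpositions with prescribed phases. The construction works for all values of the material parameters in Eq.~(\ref{model}).

The result is a mean-field theorem near threshold, and it leaves practical questions open. We have not bounded the required $a$ or the width of the pump window. The ring radius is $r_0\approx a^{3/2}(\hbar/M\gamma_c)^{1/2}$ and the gain margin is of order $\varepsilon\hbar/Mr_0^2$, so high fidelity calls for a large, clean sample. Disorder, sustained noise and energy relaxation are not included. For general targets the approximation is in fidelity, and the narrow features introduced in Lemma 1 need not preserve the winding number. Optimizing the freedom in $p_1$, $p_2$ and $u$ is a natural route to compact lenses.

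\end{document}
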